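\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{defn*}{Definition}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}
\newtheorem*{rem*}{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\vd}{\,\mathrm{d}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}

\begin{document}

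\title{Singularities created by gradient noise in smooth parabolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper shows that smooth gradient noise can make a parabolic system
singular in dimensions where the deterministic system is always regular.
In one space dimension we construct a smooth, strongly monotone system whose
solution develops an unbounded gradient from smooth data. Hence the regularity
theorem of Ne\v{c}as and \v{S}ver\'ak has no stochastic counterpart in any
dimension. For quasilinear systems in one dimension, any prescribed $L^q$-norm
with $q>2$ can blow up, even under the modified stochastic parabolicity
condition of any prescribed order. In two dimensions, regularity is lost for
the heat system with a smooth, globally Lipschitz flux modulated by one Wiener
process, although the noise is symmetric and conserves energy. The same noise
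causes finite-time breakdown of smooth solutions of the two-dimensional
Navier--Stokes equations.
\end{abstract}

\maketitle

\section{Introduction}

Systems of stochastic partial differential equations (SPDEs) in which the noise
acts on the gradient arise in turbulence and in conservation laws with random
flux, see \citet{MR} and \citet{LPS}. This paper asks whether a random field
$u=(u^1,\dots,u^N)'$ which is smooth at time zero stays smooth when it is
governed by one of the nonlinear systems
\begin{align}
\md u&=\pd_iA^i(\pd u)\vd t+B(\pd u)\vd w_t,\label{eq:mono}\\
\md u&=\pd_i\big(a^{ij}(u)\pd_ju\big)\vd t+\pd_if^i(u)\vd w_t.\label{eq:quasi}
\end{align}
Here $w$ is a real Wiener process on a filtered probability space
$(\Omega,\F,(\F_t),\Prob)$ satisfying the usual conditions, repeated indices
are summed over $1,\dots,d$, and the nonlinearities are smooth and
deterministic. In both cases the linearised system has principal part
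$\md u=a^{ij}\pd_{ij}u\vd t+\sigma^i\pd_iu\vd w_t$ with $N\times N$ matrices
$a^{ij}$ and $\sigma^i$. We always require stochastic parabolicity: for some
$\kappa>0$,
\begin{equation}\label{eq:sp}
2\,\xi_i\cdot a^{ij}\xi_j-|\sigma^i\xi_i|^2\ge\kappa|\xi|^2
\quad\forall\,\xi_1,\dots,\xi_d\in\R^N.
\end{equation}

The linear theory is well developed. \citet{KLa} obtained $W^n_2$-solutions
under \eqref{eq:sp}. Higher moments need more, as was seen by \citet{BV} and
\citet{KLb}, and $L^p$-estimates for diagonal noise can be found in \citet{PV}
and \citet{AV24}. \citet{DLZ} built a Schauder theory with $p$th moments under
their \emph{modified stochastic parabolicity (MSP) condition}. It asks for
symmetric matrices $\lambda^i$ such that
\begin{equation}\label{eq:msp}
2\,\xi_i\cdot a^{ij}\xi_j-|\sigma^i\xi_i|^2
-(p-2)\big|(\sigma^i-\lambda^i)\xi_i\big|^2\ge\kappa|\xi|^2
\end{equation}
for all $\xi$ of rank one. Their estimates are intended in part as a tool for
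nonlinear systems. Such estimates improve the regularity of a solution once the
coefficients, evaluated along it, are regular enough. They leave open whether
that initial amount of regularity is always available.

For nonlinear equations, local well-posedness is treated in \citet{AV22}. Under
\eqref{eq:sp}, system \eqref{eq:mono} has a unique global variational solution
\citep{KR}. Regularity at or slightly above the energy level is studied in
\citet{Breit} and \citet{BeV}, and \citet{ASV} proved global regularity for
single quasilinear equations with smooth transport noise. For systems, much of
the literature looks for noise that \emph{prevents} singularities, see
\citet{BF} and \citet{Ag}. Deterministic systems can indeed be singular
\citep{DG,GM,SJ,Mooney}, but three classical classes are not:
\begin{enumerate}
\item[(a)] system \eqref{eq:mono} with $B=0$ and $d\le2$ \citep{NS};
\item[(b)] the system $u_t=\Delta u+\pd_if^i(u)$ with smooth, globally
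Lipschitz $f$, by the elementary heat kernel estimates;
\item[(c)] the Navier--Stokes equations in the plane \citep{Lady}.
\end{enumerate}
The following computation suggests that Brownian noise behaves differently,
even on the line.

\begin{example}\label{ex:intro}
Write $x+\mi R=r\me^{\mi\theta}$, and let $h(x,R)=r^{1-\gamma}\me^{\mi k\theta}$
with $0<\gamma<1/2$. Set $R_t=1+w_t$ and $u(x,t)=h_x(x,R_t)$. This field is
smooth until $R_t$ reaches zero, and at that time it has a singularity of order
$|x|^{-\gamma}$. By It\^o's formula,
\[
\md u=\pd_x\big(\tfrac12h_{RR}\big)\vd t+h_{xR}\vd w_t .
\]
If this is to be a system $\md u=(au_x)_x\vd t+\sigma u_x\vd w_t$, we need
$au_x=\frac12h_{RR}$ and $\sigma u_x=h_{xR}$. The left-hand side of
\eqref{eq:sp} at $\xi=u_x$ is then
\begin{equation}\label{eq:margin}
h_{xx}\cdot h_{RR}-|h_{xR}|^2
=\gamma\big[(1-2\gamma)k^2-(1-\gamma)^2\big]r^{-2-2\gamma},
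\end{equation}
which is positive for large $k$. So parabolicity does not rule out this
singularity.
\end{example}

The main contribution of this paper is to show that \emph{each of (a), (b) and
(c) fails in the presence of smooth, autonomous gradient noise} satisfying the
natural coercivity condition. For (a) the failure occurs already when $d=1$.
The MSP condition does not repair this: the example for (b) satisfies it for
every $p$ at once. To our knowledge these are the first singular solutions in
these classes. Noise-induced explosion is known for superlinear noise of order
zero \citep{Mueller}, and \citet{Hocquet} showed that the blow-up of the
harmonic map flow survives the addition of noise. In our examples the noise
coefficients are globally Lipschitz and the noise-free equations are regular.

Two different mechanisms are used. On the line we develop
Example~\ref{ex:intro}. As in the deterministic constructions of \citet{GM},
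\citet{SY} and \citet{Mooney}, the solution is chosen first and the
coefficients are extended from its range. Our extension uses the theorem of
\citet{Kirszbraun} in the manner of \citet{Minty}. The new ingredient is a
profile on a half-plane whose Hessians satisfy a two-point version of
\eqref{eq:margin}. In the plane there is no explicit solution. There the noise
carries a circular wave back and forth, and the wave is amplified when it
approaches the centre. We follow a weighted mass, as in \citet{Kaplan}, through
a sequence of scales, in the spirit of \citet{Mueller}. The idea comes from the
poor boundary behaviour of the heat equation near a Brownian boundary
\citep{Krylov}, with the origin playing the role of the boundary.

Section~\ref{sec:main} contains the statements. The profiles and their
coefficients are constructed in Section~\ref{sec:profile}, and the
one-dimensional theorems are deduced in Section~\ref{sec:circle}.
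Section~\ref{sec:plane} treats the planar systems. We close with comments on
sharpness and on what remains open.

\section{Main results}\label{sec:main}

Let $\T=\R/2\pi\mathbf Z$. We identify $\C$ with $\R^2$, and the dot always
denotes the real Euclidean product. The class $C_b^\infty$ consists of the
smooth functions that are bounded together with all their derivatives. A random
field $u$ on $\T$ is called \emph{smooth on $[0,\tau)$} if its paths belong to
$C([0,\tau);C^\infty(\T))$.

The first result concerns system \eqref{eq:mono} with $d=1$,
\begin{equation}\label{eq:mono1}
\md u=A(u_x)_x\vd t+B(u_x)\vd w_t ,
\end{equation}
for which \eqref{eq:sp} reads
\begin{equation}\label{eq:sp1}
2\,\xi\cdot A'(P)\xi-|B'(P)\xi|^2\ge\kappa|\xi|^2\quad\forall\,P,\xi\in\R^N.
\end{equation}
Let $A'$ and $B'$ be bounded. Integrating \eqref{eq:sp1} along segments gives
the monotonicity condition of \citet{KR}. Hence every $u_0\in L^2(\T)$ gives a
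unique global variational solution, with paths in
$C([0,T];L^2)\cap L^2(0,T;H^1)$, and uniqueness also holds up to any stopping
time.

\begin{thm}\label{thm:mono}
There exist $\gamma,c>0$ and maps $A,B:\R^9\to\R^9$, with
$A',B'\in C_b^\infty$ and satisfying \eqref{eq:sp1}, that have the following
property. For any $T,\eps>0$ there are $u_0\in C^\infty(\T;\R^9)$ and a
stopping time $0<\tau\le T$ such that the variational solution of
\eqref{eq:mono1} is smooth on $[0,\tau)$ and, with probability at least
$1-\eps$,
\[
\lim_{t\uparrow\tau}\|u_x(\cdot,t)\|_{L^\infty}=\infty
\quad\text{and}\quad
|u_x(x,\tau)|\ge c|x|^{-\gamma}\ \text{ for small }x\ne0 .
\]
\end{thm}

\begin{rem*}
Adding $\pd_{22}u+\dots+\pd_{dd}u$ to the drift gives the same conclusion on
$\T^d$ for every $d$.
\end{rem*}

The second result shows that for system \eqref{eq:quasi} no integrability
beyond the energy class can be guaranteed, whatever moment the linear theory is
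able to control.

\begin{thm}\label{thm:quasi}
Let $p\ge2$ and $q>2$. There exist $a\in C_b^\infty(\R^8;\R^{8\times8})$ and
$f:\R^8\to\R^8$ with $f'\in C_b^\infty$ such that $(a,\sigma)=(a,f')$ satisfies
the MSP condition \eqref{eq:msp} uniformly on $\R^8$, and the following holds.
For any $T,\eps>0$ there are $u_0\in C^\infty(\T;\R^8)$, a stopping time
$0<\tau\le T$ and a solution of
\begin{equation}\label{eq:quasi1}
\md u=\big(a(u)u_x\big)_x\vd t+f(u)_x\vd w_t,\qquad u(\cdot,0)=u_0,
\end{equation}
smooth on $[0,\tau)$, such that
$\lim_{t\uparrow\tau}\|u(\cdot,t)\|_{L^q}=\infty$ with probability at least
$1-\eps$.
\end{thm}

We now turn to $d=N=2$ and to the viscous conservation law
\begin{equation}\label{eq:cl}
\md u=\Delta u\vd t+\pd_if^i(u)\circ\md w_t\quad\text{on }\R^2,
\qquad f^i=\nabla\Gamma^i ,
\end{equation}
where $\Gamma^1,\Gamma^2$ are real functions on $\R^2$. The matrices
$\sigma^i=\nabla^2\Gamma^i(u)$ are symmetric. The It\^o form of \eqref{eq:cl}
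is \eqref{eq:quasi} with $a^{ij}=\delta^{ij}I+\frac12\sigma^i\sigma^j$. So
\eqref{eq:sp} holds with $\kappa=2$, and \eqref{eq:msp} holds for every $p$
with $\lambda^i=\sigma^i$. Moreover, the noise does no work:
$\md\|u\|_{L^2}^2=-2\|\pd u\|_{L^2}^2\vd t$ along every path.

\begin{defn*}
A \emph{strong solution} of \eqref{eq:cl} is a pair $(u,\tau)$, where $\tau>0$
is a predictable stopping time and $u$ is an adapted process with paths in
$C([0,\tau);H^4(\R^2))$ that satisfies the It\^o form of the equation on
$[0,\tau)$.
\end{defn*}

Strong solutions exist locally in time by the usual $H^m$ energy estimates,
although the proof below does not use this.

\begin{thm}\label{thm:plane}
There exist $\Gamma^1,\Gamma^2$ with $\nabla^2\Gamma^i\in C_b^\infty(\R^2)$
that have the following property. For any $T,\eps>0$ there is
$u_0\in C_c^\infty(\R^2;\R^2)$ with $\|u_0\|_{L^2}\le\eps$ such that every
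strong solution $(u,\tau)$ of \eqref{eq:cl} starting from $u_0$ satisfies
\[
\Prob(\tau\le T)\ge1-\eps .
\]
\end{thm}

Let $\Pi$ be the Leray projection, and define strong solutions of the next
system in the same way.

\begin{cor}\label{cor:ns}
Theorem~\ref{thm:plane} also holds, with suitable $\Gamma^i$ and
divergence-free $u_0$, for the two-dimensional Navier--Stokes equations
\begin{equation}\label{eq:ns}
\md u=\big[\Delta u-\Pi(u\cdot\nabla u)\big]\vd t
+\Pi\,\pd_i\big[(\nabla\Gamma^i)(u)\big]\circ\md w_t,
\qquad\operatorname{div}u=0 .
\end{equation}
\end{cor}

\section{Singular profiles for the model systems}\label{sec:profile}

In this section $z=x+\mi R=r\me^{\mi\theta}$, and
\[
S=\{r>0,\ -\pi/4\le\theta\le5\pi/4\},\qquad S_+=\{r>0,\ 0\le\theta\le\pi\}.
\]
For a vector-valued function $h$ we put $\pd^2h=(h_{xx},h_{xR},h_{RR})$. For a
triple of vectors $H=(H_1,H_2,H_3)$ we put
\[
Q(H)=H_1\cdot H_3-|H_2|^2 .
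\]
The coefficients for Theorem~\ref{thm:mono} come from the following result.

\begin{prop}\label{prop:mono}
There exist $\gamma\in(0,1/2)$, a smooth map $\Phi:S\to\R^5$ that is
homogeneous of degree $2-\gamma$ with $|\Phi_{xx}|\ge cr^{-\gamma}$ for some
$c>0$, and maps $A_0,B_0:\R^5\to\R^5$ with $A_0',B_0'\in C_b^\infty$ satisfying
\eqref{eq:sp1}, such that
\begin{equation}\label{eq:AB}
A_0(\Phi_{xx})=\tfrac12\Phi_{RR},\qquad B_0(\Phi_{xx})=\Phi_{xR}
\end{equation}
at all points of $S_+$ sufficiently close to the origin.
\end{prop}

Its proof rests on two lemmas. The first is the central computation.

\begin{lem}\label{lem:two}
There exist $\gamma\in(0,1/2)$, $c>0$ and a smooth $\Phi:S\to\R^5$, homogeneous
of degree $2-\gamma$, such that for all $z,z'\in S$,
\[
Q\big(\pd^2\Phi(z)-\pd^2\Phi(z')\big)\ge cD^2,\qquad
D^2:=(\rho-\rho')^2+\rho\rho'(\theta-\theta')^2,
\]
where $\rho=|z|^{-\gamma}$ and $\rho'=|z'|^{-\gamma}$.
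\end{lem}

\begin{proof}
Let $\mu=2-\gamma$ and $\varphi_k=r^\mu\me^{\mi k\theta}$ for real $k$. For a
complex function $h$ one has the algebraic identity
$Q(\pd^2h)=4|h_{z\bar z}|^2-2|h_{zz}|^2-2|h_{\bar z\bar z}|^2$, which applies
equally to a difference of two Hessians. Since
$\varphi_k=z^{(\mu+k)/2}\bar z^{(\mu-k)/2}$,
\begin{gather*}
4\pd_{z\bar z}\varphi_k=(\mu^2-k^2)\rho\,\me^{\mi k\theta},\\
4\pd_{zz}\varphi_k=(k+\mu)(k-\gamma)\rho\,\me^{\mi(k-2)\theta},\qquad
4\pd_{\bar z\bar z}\varphi_k=(k-\mu)(k+\gamma)\rho\,\me^{\mi(k+2)\theta}.
\end{gather*}
With $\delta=|\theta-\theta'|\le3\pi/2$ we therefore get
\begin{equation}\label{eq:Qbeta}
8\,Q\big(\pd^2\varphi_k(z)-\pd^2\varphi_k(z')\big)
=\beta_k(0)(\rho-\rho')^2+2\rho\rho'\big[\beta_k(0)-\beta_k(\delta)\big],
\end{equation}
where
\begin{align*}
\beta_k(\delta)=2(\mu^2-k^2)^2\cos k\delta
&-(k+\mu)^2(k-\gamma)^2\cos(k-2)\delta\\
&-(k-\mu)^2(k+\gamma)^2\cos(k+2)\delta .
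\end{align*}
This function is smooth in $(\gamma,\delta)$ and even in $\delta$. At
$\gamma=0$,
\begin{equation}\label{eq:g0}
\beta_k(0)=32-24k^2,\qquad
-\beta_k''(\delta)=4k^2(k^2-4)^2\cos k\delta\,\sin^2\delta .
\end{equation}
The $\gamma$-derivative of $-\beta_k''(0)$ at $\gamma=0$ equals
\[
16k^2(k^2-4)+4k(k^2-4)\big[(k-2)(k+1)-(k+2)(k-1)\big]=8k^2(k^2-4).
\]
Hence
\begin{equation}\label{eq:g1}
-\beta_k''(0)=8\gamma k^2(k^2-4)+O(\gamma^2).
\end{equation}
The factor $k^2-4$ appears squared in \eqref{eq:g0} but only once in
\eqref{eq:g1}. To exploit this, let $k^2=4+\eta$ with a small $\eta>0$, and set
\[
\Phi=\big(\sqrt{3/\eta}\,\varphi_0,\ \varphi_1,\ \eta^{-1/2}\varphi_k\big)
\in\R\times\C^2 .
\]
Then \eqref{eq:Qbeta} holds for $\Phi$ with
$\beta=3\eta^{-1}\beta_0+\beta_1+\eta^{-1}\beta_k$. Put
$\omega_\gamma(\delta)=\beta(0)-\beta(\delta)$.

At $\gamma=0$, \eqref{eq:g0} gives $\beta(0)=32/\eta-16$ and
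\[
\omega_0(\delta)
=4\int_0^\delta(\delta-s)\big(9\cos s+k^2\eta\cos ks\big)\sin^2s\vd s
\ge12\int_0^\delta\sin^3s\vd s-\tfrac13k^2\eta\,\delta^4 .
\]
The last integral is bounded below by a positive multiple of $\delta^4$ on
$[0,3\pi/2]$. We fix $\eta$ so small that $\beta(0)>0$ and
$\omega_0(\delta)\ge c\delta^4$ on this interval.

By \eqref{eq:g1}, $\omega_\gamma''(0)=8(1+\eta)\gamma+O(\gamma^2)$, whereas
$\omega_0''(0)=0$. The function $\omega_\gamma-\omega_0$ is even, vanishes at
$0$, and has fourth derivative $O(\gamma)$. Taylor's formula yields
\[
\omega_\gamma(\delta)\ge(c-C\gamma)\delta^4+(4\gamma-C\gamma^2)\delta^2 .
\]
For small $\gamma>0$ we thus have $\beta(0)>0$ and
$\omega_\gamma(\delta)\ge\gamma\delta^2$. The lemma follows from
\eqref{eq:Qbeta}.
\end{proof}

\begin{lem}\label{lem:ext}
Let $\Sigma\subset\R^n\setminus\{0\}$ be the cone over a compact, smoothly
embedded arc of the unit sphere, and let $\Sigma_+$ be the cone over a compact
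subarc that avoids the endpoints. Let $G:\Sigma\to\R^{n'}$ be smooth,
homogeneous of degree one, and Lipschitz with a constant $L<1$ for the
Euclidean distance. Then there is $\widetilde G:\R^n\to\R^{n'}$ with
$\widetilde G'\in C_b^\infty$, $\sup|\widetilde G'|<1$ in operator norm, and
$\widetilde G=G$ on $\Sigma_+\cap\{|P|\ge1\}$.
\end{lem}

\begin{proof}
For small $s$, the nearest point projection $\pi$ onto $\Sigma$ is smooth and
homogeneous on $U_s=\{P:\operatorname{dist}(P,\Sigma_+)<s|P|\}$, and
$|\pi'|\le1+Cs$ there. Let $P,P'\in U_s$ with $|P'|\le|P|$. If
$|P-P'|\ge\sqrt s\,|P|$, then $|\pi P-\pi P'|\le(1+2\sqrt s)|P-P'|$. Otherwise
the segment joining the two points lies in $U_{3\sqrt s}$. So the Lipschitz
constant of $\pi$ on $U_s$ tends to $1$ as $s\to0$.

Fix $s$ such that $G\circ\pi$ has Lipschitz constant $L_1<1$ on $U_s$. By
Kirszbraun's theorem it extends to a map $G_1$ on $\R^n$ with the same
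constant. With a mollifier $\varrho$ supported in the unit ball and
$\langle P\rangle=\sqrt{1+|P|^2}$, let
\[
G_2(P)=\int G_1\big(P+\eta\langle P\rangle y\big)\varrho(y)\vd y .
\]
For small $\eta>0$ we have $G_2'\in C_b^\infty$, $|G_2'|\le L_1(1+\eta)$ and
$|G_2-G_1|\le\eta\langle P\rangle$. Choose a smooth $\psi$ with values in
$[0,1]$ and support in $U_s\cap\{|P|>1/2\}$ that is homogeneous of degree zero
for $|P|\ge1$ and equals $1$ on $\Sigma_+\cap\{|P|\ge1\}$. Then
$\widetilde G=\psi G_1+(1-\psi)G_2$ has $\widetilde G'\in C_b^\infty$ and
$|\widetilde G'|\le L_1(1+\eta)+C\eta$. This is less than $1$ for small $\eta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mono}]
Take $\Phi$ from Lemma~\ref{lem:two} and write
$H=\pd^2\Phi(z)-\pd^2\Phi(z')$. Since $\pd^2\Phi$ is $\rho$ times a smooth
function of $\theta$, we have $|H|\le CD$. Together with
$cD^2\le Q(H)\le|H_1||H_3|$, this gives
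\[
Q(H)\ge\nu|H|^2\quad\text{and}\quad|H_1|\ge c'D
\]
for some $\nu\in(0,1)$ and $c'>0$. Thus $(\rho,\theta)\mapsto\Phi_{xx}$ is a
smooth embedding. It is linear in $\rho$, and $|\Phi_{xx}|\ge c'\rho$. The
images $\Sigma$ of $S$ and $\Sigma_+$ of $S_+$ are cones as in
Lemma~\ref{lem:ext}. Define $G$ on $\Sigma$ by
\[
G(\Phi_{xx})=\big(\tfrac\nu2\Phi_{RR}-\Phi_{xx},\ \sqrt\nu\,\Phi_{xR}\big).
\]
This map is smooth and homogeneous of degree one. The square of its increment
is
\[
|H_1|^2-\nu Q(H)+\tfrac14\nu^2|H_3|^2\le(1-\nu^2)|H_1|^2 .
\]
Let $\widetilde G=(\widetilde G_1,\widetilde G_2)$ be the extension from
Lemma~\ref{lem:ext}, let $L=\sup|\widetilde G'|<1$, and put
\[
A_0(P)=\nu^{-1}\big(P+\widetilde G_1(P)\big),\qquad
B_0(P)=\nu^{-1/2}\widetilde G_2(P).
\]
Then \eqref{eq:AB} holds on $S_+$ wherever $|\Phi_{xx}|\ge1$. Expanding
$|\nu A_0'\xi-\xi|^2+\nu|B_0'\xi|^2\le L^2|\xi|^2$ gives \eqref{eq:sp1} with
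$\kappa=(1-L^2)/\nu$.
\end{proof}

For Theorem~\ref{thm:quasi} only a one-point inequality is needed, and the
whole range of $\gamma$ becomes available.

\begin{prop}\label{prop:quasi}
Let $p\ge2$ and $\gamma\in(0,1/2)$. There exist a smooth $V:S\to\R^4$,
homogeneous of degree $1-\gamma$ with $|V_x|\ge\frac12r^{-\gamma}$, and
coefficients $a_0,f_0$ on $\R^4$ with $a_0,f_0'\in C_b^\infty$, such that
$(a_0,f_0')$ satisfies \eqref{eq:msp} uniformly with a bounded $\lambda$, and
\begin{equation}\label{eq:af}
a_0(V_x)V_{xx}=\tfrac12V_{RR},\qquad f_0(V_x)=V_R
\end{equation}
at all points of $S_+$ sufficiently close to the origin.
\end{prop}

\begin{proof}
Let $m=1-\gamma$ and $V=(r^m\me^{\mi k\theta},z^m)\in\C^2$. In the polar frame
the Hessian of $r^m\me^{\mi k\theta}$ is $r^{m-2}\me^{\mi k\theta}$ times the
symmetric matrix with diagonal entries $m(m-1)$, $m-k^2$ and off-diagonal entry
$\mi k(m-1)$. This gives \eqref{eq:margin}. Applying that formula also with
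$k=m$, we find
\[
Q(\pd^2V)=\gamma\big[(1-2\gamma)k^2-m^2-2\gamma m^2\big]r^{-2-2\gamma}.
\]
Fix $k$ so that this is positive. By homogeneity,
$Q(\pd^2V)\ge\kappa_0|V_{xx}|^2$ for some $\kappa_0>0$.

The second component $mz^{-\gamma}$ of $V_x$ maps $S$ diffeomorphically onto a
sector $S'\subset\C$. Let $S_+'$ be the image of $S_+$. We may thus regard
\[
V_R,\qquad e=V_{xx}/|V_{xx}|,\qquad b=V_{RR}/(2|V_{xx}|)
\]
as smooth functions of the second component $v_2\in S'$ of a point
$v=(v_1,v_2)\in\C^2$. They are homogeneous of degrees $1$, $0$ and $0$. Choose
smooth cut-off functions $\psi_1(v_2)$ and $\psi_2(v_2)$ with values in
$[0,1]$, supported in the interior of $S'$ and homogeneous of degree zero for
$|v_2|\ge1$. We require $\psi_2=1$ on $S'_+\cap\{|v_2|\ge1\}$ and $\psi_1=1$
near the support of $\psi_2$.

Put $f_0=\psi_1V_R$ and $\sigma=f_0'$. On the support of $\psi_2$ the chain
rule gives $\sigma e=V_{xR}/|V_{xx}|$, so that
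$2e\cdot b-|\sigma e|^2\ge\kappa_0$. On that set define
\[
\lambda=\sigma e\otimes e+e\otimes\sigma e-(e\cdot\sigma e)\,e\otimes e,
\qquad a_1=b\otimes e+K(I-e\otimes e),
\]
and let $\lambda=0$ elsewhere. Then $\lambda$ is symmetric, $\lambda e=\sigma e$
and $a_1e=b$. For $\xi=se+\xi'$ with $\xi'\perp e$, the left-hand side of
\eqref{eq:msp} with $a=a_1$ is at least
\[
\kappa_0s^2-C|s||\xi'|+(2K-C)|\xi'|^2 ,
\]
where $C$ does not depend on $K$. So $a_1$ satisfies \eqref{eq:msp} for large
$K$, and so does $KI$ with the same $\sigma$ and $\lambda$. The condition is
convex in $a$. Hence $a_0=\psi_2a_1+(1-\psi_2)KI$ has all the required
properties.
\end{proof}

\section{Singular solutions on the circle}\label{sec:circle}

We now cut off the profiles in $x$. The resulting smooth errors are absorbed by
four additional components, which make the systems autonomous.

For $R_0\in(0,1)$ let
\[
R_t=R_0+w_t,\qquad\tau=T\wedge1\wedge\inf\{t:R_t\notin(0,1)\}.
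\]
Since $\Prob(R_\tau=0)\to1$ as $R_0\to0$, we can choose $R_0$ with
$\Prob(R_\tau=0)\ge1-\eps$. The coefficients below do not depend on this
choice. For a large constant $M$ put
\[
y=(y^1,y^2)=M\me^{-t}\big(\me^{\mi x},\me^{\mi(x+R_t)}\big)\in\C^2 .
\]
It\^o's formula shows that
\begin{equation}\label{eq:aux}
\md y^1=y^1_{xx}\vd t,\qquad\md y^2=\tfrac32y^2_{xx}\vd t+y^2_x\vd w_t .
\end{equation}
This system satisfies \eqref{eq:msp} for every $p$, with $\lambda=\sigma$ and
$\kappa=2$. For $t\le\tau$ the pair $(x,R_t)\in\T\times[0,1]$ can be read from
the arguments of $y^1$ and $y^2$. So for every smooth function $F$ on
$\T\times[0,1]$ there is $\widetilde F\in C_c^\infty((\C\setminus\{0\})^2)$,
independent of $M$ and $R_0$, such that
\begin{equation}\label{eq:read}
F(x,R_t)=\widetilde F(y/M)\quad\text{for }t\le\tau .
\end{equation}
Finally, fix $\chi\in C_c^\infty(-2,2)$ with $\chi=1$ near $0$. We regard
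functions of $x$ supported in $(-2,2)$ as functions on $\T$.

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
Take $\Phi,A_0,B_0$ from Proposition~\ref{prop:mono} and let $W=\chi(x)\Phi$.
By \eqref{eq:AB}, the functions
\[
F=\tfrac12W_{RR}-A_0(W_{xx}),\qquad G=W_{xR}-B_0(W_{xx})
\]
vanish near $(x,R)=(0,0)$. They are therefore smooth on $\T\times[0,1]$. For
$t<\tau$ the field $v(x,t)=W_x(x,R_t)$ is smooth, and by It\^o's formula and
\eqref{eq:read},
\[
\md v=\big[A_0(v_x)+\widetilde F(y/M)\big]_x\vd t
+\big[B_0(v_x)+\widetilde G(y/M)\big]\vd w_t .
\]
The field $Y=-\mi y$ solves \eqref{eq:aux}, and $Y_x=y$. Hence $u=(v,Y)$ solves
\eqref{eq:mono1} on $[0,\tau)$ with
\[
A(P,y)=\big(A_0(P)+\widetilde F(y/M),\ y^1,\ \tfrac32y^2\big),\qquad
B(P,y)=\big(B_0(P)+\widetilde G(y/M),\ 0,\ y^2\big).
\]
The coupling terms have derivatives $O(1/M)$, so \eqref{eq:sp1} holds for large
$M$.

By uniqueness, $u$ coincides with the variational solution on $[0,\tau)$. By
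continuity in $L^2$ it does so also at time $\tau$. Near $x=0$ we have
$|v_x|\ge c(x^2+R_t^2)^{-\gamma/2}$, which gives both assertions on the event
$\{R_\tau=0\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quasi}]
Choose $\gamma\in(1/q,1/2)$, take $V,a_0,f_0$ from
Proposition~\ref{prop:quasi}, and let $W=\chi(x)V$. By \eqref{eq:af},
\[
F=\tfrac12W_{RR}-a_0(W_x)W_{xx},\qquad G=W_R-f_0(W_x)
\]
are smooth on $\T\times[0,1]$. Since $\operatorname{Im}(y^1_x/y^1)=1$, the
field $v(x,t)=W_x(x,R_t)$ satisfies
\[
\md v=\big[a_0(v)v_x+\widetilde F(y/M)\operatorname{Im}(y^1_x/y^1)\big]_x\vd t
+\big[f_0(v)+\widetilde G(y/M)\big]_x\vd w_t .
\]
The term containing $\widetilde F$ is linear in $y^1_x$, with a coefficient
that is smooth and compactly supported in $y$ and of size $O(1/M)$. Together
with \eqref{eq:aux}, this is a system of the form \eqref{eq:quasi1} for
$u=(v,y)\in\R^8$. Its matrices $a$ and $f'$ differ by $O(1/M)$ from block
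diagonal matrices satisfying \eqref{eq:msp}. So the MSP condition holds for
large $M$. On $\{R_\tau=0\}$,
\[
\|v(\cdot,t)\|_{L^q}\ge cR_t^{1/q-\gamma}\to\infty\quad\text{as }t\uparrow\tau,
\]
which proves the theorem.
\end{proof}

\section{Concentration in the plane}\label{sec:plane}

Let $\Lambda\ge2$ be a large number, to be fixed in Claim~\ref{cl:amp} and the
paragraph before it. Put
\[
\ell=\frac1{4\Lambda},\qquad c_*=4\Lambda^2 .
\]
In this section $C,C_0,c,c_1$ are absolute constants, whereas $C_\Lambda$ may
depend on $\Lambda$. Take a smooth odd function $\Psi$ with $\Psi=0$ on
$[-1/2,1/2]$ and $\Psi(s)=c_*s^2/2$ for $s\ge1$, and define
\[
\Gamma^i(u)=\Psi(|u|)\,u^i/|u| .
\]
These functions vanish near $0$ and are homogeneous of degree two for
$|u|\ge1$. Hence $\nabla^2\Gamma^i\in C_b^\infty$. We write $r=|x|$ and
$\hat x=x/r$.

\begin{lem}\label{lem:radial}
Let $(u,\tau)$ be a strong solution of \eqref{eq:cl} with
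$u_0=\phi_0(r)\hat x$ and $0\le\phi_0\in C_c^\infty(0,\infty)$. Then
$u=\phi(r,t)\hat x$, where $\phi\ge0$ and
\begin{equation}\label{eq:radial}
\md\phi=\Big(\phi_{rr}+\frac{\phi_r}r-\frac\phi{r^2}\Big)\md t
+\Big(\pd_r\big[\Psi'(\phi)\big]+\frac{b(\phi)}r\Big)\circ\md w_t,
\qquad b(s)=\Psi'(s)-\frac{\Psi(s)}s .
\end{equation}
\end{lem}

\begin{proof}
The difference $\bar u$ of two strong solutions $u,\tilde u$ satisfies
\[
\md\bar u=\pd_i\big(a^{ij}(u)\pd_j\bar u+h^i\big)\vd t
+\big(\sigma^i(u)\pd_i\bar u+h^0\big)\vd w_t,
\qquad|h^i|,|h^0|\le C_\Lambda|\pd\tilde u||\bar u| .
\]
We stop when the $H^4$-norms become large, and apply It\^o's formula to
$\|\bar u\|_{L^2}^2$. Condition \eqref{eq:sp} and Gronwall's inequality then
give uniqueness.

For an orthogonal matrix $O$ we have $\Gamma(Ou)=O\Gamma(u)$. So
$O^{-1}u(Ox,t)$ is a strong solution with the same datum, and it equals $u$.
This forces $u=\phi(r,t)\hat x$. For such a field the matrix with columns
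$f^i(u)$ is
\[
\Psi'(\phi)\,\hat x\otimes\hat x
+\frac{\Psi(\phi)}\phi\,(I-\hat x\otimes\hat x).
\]
Taking its divergence gives \eqref{eq:radial}.

The function $\phi$ is continuous, vanishes at $r=0$, and tends to zero as
$r\to\infty$, locally uniformly in $t<\tau$. Suppose that it takes the value
$-\eta\in(-1/4,0)$ for the first time at $(r_0,t_0)$. Near this point the noise
term and its It\^o correction vanish, because $\Psi=0$ on $[-1/2,1/2]$. So
$\phi$ is differentiable in $t$ there, and $0\ge\phi_t\ge\eta/r_0^2$ at
$(r_0,t_0)$. This is impossible, and thus $\phi\ge0$.
\end{proof}

Where $\phi\ge1$, the noise in \eqref{eq:radial} is
$c_*(\phi_r+\phi/2r)\circ\md w_t$. It simply translates the function
$r^{1/2}\phi$. We measure the amplitude at distance $R$ from the origin by the
average
\[
m(R,t)=\frac1{\ell R}\int_{J(R)}\phi(r,t)\vd r,\qquad
J(R)=\big[(1-\ell/2)R,\ (1+\ell/2)R\big].
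\]
The next result describes one step of the concentration process.

\begin{prop}\label{prop:step}
Let $\phi\ge0$ be the profile of a strong solution $(\phi\hat x,\tau)$, with
$\F_0$-measurable initial value. Let
\[
X_t=1-c_*w_t,\qquad
\varsigma=\ell^2\wedge\inf\{t:X_t\notin(1/\Lambda,\Lambda)\},\qquad
X=X_\varsigma .
\]
Then $\Prob(X\ne1/\Lambda\mid\F_0)\le2/\Lambda$. Moreover, there are
$\F_\varsigma$-measurable random variables $\mathcal E\ge0$ and
$R'\in[\frac34X,\frac54X]$ such that
$\E[\mathcal E\mid\F_0]\le C_\Lambda$ and
\begin{equation}\label{eq:step}
m(R',\varsigma)\ge c_1\min\{X^{-1/2},X^{-3/2}\}\,\big(m(1,0)-\mathcal E\big)
\quad\text{on }\{\varsigma<\tau\}.
\end{equation}
\end{prop}

\begin{proof}
The process $X_t$ reaches $\Lambda$ before $1/\Lambda$ with probability
$1/(\Lambda+1)$. Its exit time has mean at most $\Lambda/c_*^2$, and so exceeds
$\ell^2$ with probability at most $\Lambda/(c_*\ell)^2=1/\Lambda$. This proves
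the first assertion.

Let $\zeta(s)=\exp(-1/(1-s^2))$ for $|s|<1$, and $\zeta(s)=0$ otherwise. This
function is convex near $\pm1$, so $\zeta''\ge-C\zeta$. For $t\le\varsigma$
with $t<\tau$, put
\[
\psi_t(r)=\zeta\Big(\frac{r-X_t}\ell\Big),\qquad
I_t=\int r^{1/2}\phi(r,t)\,\psi_t(r)\vd r .
\]
Note that $r\ge3\ell$ on the support of $\psi_t$. With $g=r^{1/2}\phi$ we have
\[
r^{1/2}\Big(\phi_{rr}+\frac{\phi_r}r-\frac\phi{r^2}\Big)=g_{rr}-\frac{3g}{4r^2},
\qquad\md\psi_t=c_*\pd_r\psi_t\circ\md w_t .
\]
The chain rule and integration by parts give
\begin{equation}\label{eq:I}
\md I_t=\Big[\int g\Big(\pd_{rr}\psi_t-\frac{3\psi_t}{4r^2}\Big)\md r\Big]\md t
+Z_t\circ\md w_t,
\end{equation}
where
\[
Z_t=\int\Big[-E_1(\phi)\,\pd_r(r^{1/2}\psi_t)+E_0(\phi)\,r^{-1/2}\psi_t\Big]\md r
\]
with $E_1(s)=\Psi'(s)-c_*s$ and $E_0(s)=b(s)-c_*s/2$. Since $g\ge0$, the
bracket in \eqref{eq:I} is at least $-C_0\ell^{-2}I_t$.

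The functions $E_0$ and $E_1$ vanish on $[1,\infty)$, so $|Z_t|\le C_\Lambda$.
We claim that the It\^o correction is bounded as well. Indeed, $Z_t$ is a sum
of two terms $\int E(\phi)\vartheta(r,X_t)\vd r$, where $E$ is $E_0$ or $E_1$
and $\vartheta$ is smooth with compact support in $r>0$. The coefficient of
$\md w_t$ in such a term is
\[
\int\Big[-\widetilde E(\phi)\,\vartheta_r
+\frac{E'(\phi)b(\phi)}r\,\vartheta-c_*E(\phi)\,\vartheta_X\Big]\md r,
\qquad\widetilde E(s)=\int_0^sE'\Psi'' .
\]
All three functions of $\phi$ that occur here are bounded on $[0,\infty)$.
Consequently,
\[
\md I_t\ge-C_0\ell^{-2}I_t\vd t-C_\Lambda\vd t+Z_t\vd w_t .
\]
As $\varsigma\le\ell^2$, on $\{\varsigma<\tau\}$ we obtain
\begin{equation}\label{eq:Ilow}
\me^{C_0}I_\varsigma\ge I_0-\mathcal E_0,\qquad
\mathcal E_0=C_\Lambda
+\Big|\int_0^\varsigma\mathbf 1_{\{t<\tau\}}\me^{C_0t/\ell^2}Z_t\vd w_t\Big| ,
\end{equation}
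and $\E[\mathcal E_0\mid\F_0]\le C_\Lambda$.

It remains to compare $I$ with $m$. At the initial time,
$I_0\ge c\,\ell\,m(1,0)$. At the final time $\ell\le X/4$. The interval
$[X-\ell,X+\ell]$ is therefore covered by at most $C\max\{1,1/X\}$ intervals
$J(R')$ with centres in it, and each of these has length at most $2\ell X$.
Choose among them, in a measurable way, one that carries the largest integral of
$\phi$. Then
\[
I_\varsigma\le CX^{1/2}\int_{X-\ell}^{X+\ell}\phi(r,\varsigma)\vd r
\le C\ell\,X^{3/2}\max\{1,1/X\}\,m(R',\varsigma).
\]
Together with \eqref{eq:Ilow}, this proves \eqref{eq:step} with
$\mathcal E=\mathcal E_0/(c\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Fix $0\le\phi_*\in C_c^\infty(0,\infty)$ with $\phi_*=1$ on $[1/2,3/2]$. Let
\[
u_0=m_0\,\phi_*(r/R_0)\,\hat x,
\]
where $m_0$ is large and $R_0$ is small. Then $m(R_0,0)=m_0$.

We define stopping times $t_n$, radii $R_n$ and amplitudes $m_n$ by induction,
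starting from $t_0=0$. On $\{t_n<\tau\}$ the function
$\phi(R_nr,t_n+R_n^2t)$ solves \eqref{eq:radial} with the Wiener process
$R_n^{-1}(w_{t_n+R_n^2t}-w_{t_n})$. Apply Proposition~\ref{prop:step} to it.
Denote the resulting variables by $\varsigma_n,X_n,R'_n,\mathcal E_n$, and put
$t_{n+1}=t_n+R_n^2\varsigma_n$. If $t_{n+1}<\tau$, set
\[
R_{n+1}=R_nR'_n,\qquad m_{n+1}=m(R_{n+1},t_{n+1}).
\]
If $t_{n+1}\ge\tau$, set $t_j=t_{n+1}$, $R_j=0$, $m_j=\infty$ and
$\mathcal E_j=0$ for all $j\ge n+1$. Let $t_\infty=\lim t_n$.

We fix $\Lambda$ so large that
\begin{equation}\label{eq:Lambda}
3\sqrt{5/4}\,\Lambda^{-1/2}\le\tfrac12,\qquad
(2/c_1)^{1/3}\big(\Lambda^{-1/6}+2\Lambda^{-1/2}\big)\le\tfrac12 .
\end{equation}
This is possible because $c_1$ is an absolute constant.

\begin{claim}\label{cl:amp}
With probability at least $1-C_\Lambda m_0^{-1/3}$, we have $m_n\to\infty$.
\end{claim}

\begin{proof}
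Let $\Omega_n=\{\mathcal E_j\le m_j/2\text{ for all }j<n\}\in\F_{t_n}$. On
$\Omega_{n+1}$, estimate \eqref{eq:step} gives
\[
m_{n+1}\ge\tfrac12c_1\Lambda^{1/2}m_n\ \text{ if }X_n=1/\Lambda,\qquad
m_{n+1}\ge\tfrac12c_1\Lambda^{-3/2}m_n\ \text{ in any case}.
\]
The event $X_n\ne1/\Lambda$ has conditional probability at most $2/\Lambda$. By
the second inequality in \eqref{eq:Lambda},
\[
\E\big[m_{n+1}^{-1/3}\mathbf 1_{\Omega_{n+1}}\big]
\le\tfrac12\,\E\big[m_n^{-1/3}\mathbf 1_{\Omega_n}\big]
\le2^{-n-1}m_0^{-1/3}.
\]
Hence $\sum m_n^{-1/3}<\infty$ almost surely on $\bigcap\Omega_n$. By Markov's
inequality and the conditional bound on $\mathcal E_n$,
\[
\Prob(\Omega_n\setminus\Omega_{n+1})
\le\E\big[\mathbf 1_{\Omega_n}(2\mathcal E_n/m_n)^{1/3}\big]
\le C_\Lambda2^{-n}m_0^{-1/3}.
\]
Summing over $n$ proves the claim.
\end{proof}

\begin{claim}\label{cl:time}
$\Prob(t_\infty>T)\le2R_0^{1/2}T^{-1/4}$.
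\end{claim}

\begin{proof}
Proposition~\ref{prop:step} and the first inequality in \eqref{eq:Lambda} give
\[
\E\big[R_{n+1}^{1/2}\mid\F_{t_n}\big]
\le\sqrt{5/4}\,\Big(\Lambda^{-1/2}+\frac2\Lambda\Lambda^{1/2}\Big)R_n^{1/2}
\le\tfrac12R_n^{1/2}.
\]
So $\E\sum R_n^{1/2}\le2R_0^{1/2}$. Since
$t_\infty\le\sum R_n^2\le(\sum R_n^{1/2})^4$, the claim follows from Markov's
inequality.
\end{proof}

If $t_\infty<\tau$, then $u$ is bounded on $\R^2\times[0,t_\infty]$, and the
sequence $m_n$ is bounded. The two claims therefore imply
\[
\Prob(\tau\le T)\ge1-C_\Lambda m_0^{-1/3}-2R_0^{1/2}T^{-1/4}.
\]
Finally, $\|u_0\|_{L^2}=Cm_0R_0$. Choosing first $m_0$ large and then $R_0$
small completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ns}]
Let $\mathsf J$ be the rotation by a right angle. In \eqref{eq:ns} we use the
potentials $\Gamma^i(\mathsf J^{-1}u)$ and the divergence-free datum
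$m_0\phi_*(r/R_0)\mathsf J\hat x$.

Strong solutions are unique. To see this, let $\bar u=u-\tilde u$, and let $g$
and $\tilde g$ be the two noise coefficients, which lie in $H^3$. Then
\[
g-\tilde g=\Pi(\sigma^i(u)\pd_i\bar u)+h,\qquad
\|h\|_{L^2}\le C_\Lambda\|\pd\tilde u\|_{L^\infty}\|\bar u\|_{L^2}.
\]
The It\^o correction in the equation for $u$ is
$\frac12\Pi\,\pd_i(\sigma^i(u)g)$. In It\^o's formula for
$\|\bar u\|_{L^2}^2$, the terms $\pm\|\Pi(\sigma^i(u)\pd_i\bar u)\|_{L^2}^2$
cancel, since $\sigma^i$ and $\Pi$ are symmetric. After stopping, the remaining
drift is at most $-\|\pd\bar u\|_{L^2}^2$ plus a constant times
$\|\bar u\|_{L^2}^2$, and Gronwall's inequality applies.

The equation and the datum are invariant under rotations. Hence
$u=\phi_1(r,t)\hat x+\phi(r,t)\mathsf J\hat x$, and $\phi_1=0$ because $u$ is
continuous and divergence free. For such a field,
$u\cdot\nabla u=-\phi^2\hat x/r$ is a gradient. The noise coefficient before
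projection and its It\^o correction are radial multiples of $\mathsf J\hat x$,
so $\Pi$ leaves them unchanged. Thus $(\mathsf J^{-1}u,\tau)$ is a strong
solution of \eqref{eq:cl}, and Theorem~\ref{thm:plane} applies.
\end{proof}

\section{More comments on the examples}

The restriction $q>2$ in Theorem~\ref{thm:quasi} is optimal. Under
\eqref{eq:sp}, It\^o's formula shows that $\|u(\cdot,t)\|_{L^2}^2$ is a
nonnegative local supermartingale for every smooth solution of
\eqref{eq:quasi1}. It therefore stays bounded up to the singular time.

The roughness of the Wiener path is essential in Theorem~\ref{thm:plane}. If
$w$ is replaced by any Lipschitz path, then \eqref{eq:cl} becomes a semilinear
heat system as in class (b), with a bounded time-dependent factor in front of
the flux. All its piecewise linear approximations thus have global smooth
solutions. What distinguishes Brownian motion is that it travels a distance $R$
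in a time of order $R^2$, which is also the time the viscosity needs to act at
scale $R$. For large $c_*$ the geometric gain then outweighs the dissipation at
every scale.

The two mechanisms complement each other, as the last example shows.

\begin{example}
Suppose that $u(x,t)=V_x(x,R_t)$ solves \eqref{eq:quasi1} with $V_R=f(V_x)$ and
$a(V_x)V_{xx}=\frac12V_{RR}$, and that $\sigma=f'$ is symmetric. Then
$V_{xR}=\sigma V_{xx}$ and $V_{RR}=\sigma^2V_{xx}$. Hence $Q(\pd^2V)=0$, and
\eqref{eq:sp} fails in the direction $u_x$. So the construction of
Section~\ref{sec:profile} needs a nonsymmetric noise. That of
Section~\ref{sec:plane} works with symmetric noise but needs $d\ge2$.
\end{example}

Several questions are left open. We do not know whether \eqref{eq:cl} with
symmetric noise can be singular when $d=1$, or whether $A$ in
Theorem~\ref{thm:mono} can be taken to be the gradient of a convex function.
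Theorem~\ref{thm:plane} shows that the strong solution ends, but does not
identify the first norm that blows up. Finally, the noise in
Corollary~\ref{cor:ns} is nonlinear, strong and built for the purpose. The
corollary makes no claim about linear transport noise.

\begin{thebibliography}{99}

\bibitem[Agresti(2026)]{Ag}
Agresti, A. (2026). On the absence of blow-up in the 3D Navier--Stokes
equations with transport noise. arXiv:2607.15140.

\bibitem[Agresti, Sauerbrey and Veraar(2025)]{ASV}
Agresti, A., Sauerbrey, M. and Veraar, M. (2025). A stochastic flow approach to
De Giorgi--Nash--Moser estimates for SPDEs with smooth transport noise.
arXiv:2511.12692.

\bibitem[Agresti and Veraar(2022)]{AV22}
Agresti, A. and Veraar, M. (2022). Nonlinear parabolic stochastic evolution
equations in critical spaces. Part I. \emph{Nonlinearity} \textbf{35}
4100--4210.

\bibitem[Agresti and Veraar(2024)]{AV24}
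Agresti, A. and Veraar, M. (2024). Stochastic maximal $L^p(L^q)$-regularity for
second order systems with periodic boundary conditions. \emph{Ann. Inst. Henri
Poincar\'e Probab. Stat.} \textbf{60} 413--430.

\bibitem[Bechtel and Veraar(2025)]{BeV}
Bechtel, S. and Veraar, M. (2025). An extrapolation result in the variational
setting: improved regularity, compactness, and applications to quasilinear
systems. \emph{Stoch. Partial Differ. Equ. Anal. Comput.} \textbf{13}.

\bibitem[Beck and Flandoli(2011)]{BF}
Beck, L. and Flandoli, F. (2011). Random perturbations of nonlinear parabolic
systems. arXiv:1108.0026.

\bibitem[Breit(2015)]{Breit}
Breit, D. (2015). Regularity theory for nonlinear systems of SPDEs.
\emph{Manuscripta Math.} \textbf{146} 329--349.

\bibitem[Brze\'zniak and Veraar(2012)]{BV}
Brze\'zniak, Z. and Veraar, M. (2012). Is the stochastic parabolicity condition
dependent on $p$ and $q$? \emph{Electron. J. Probab.} \textbf{17} no.~56.

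\bibitem[De Giorgi(1968)]{DG}
De Giorgi, E. (1968). Un esempio di estremali discontinue per un problema
variazionale di tipo ellittico. \emph{Boll. Un. Mat. Ital. (4)} \textbf{1}
135--137.

\bibitem[Du, Liu and Zhang(2017)]{DLZ}
Du, K., Liu, J. and Zhang, F. (2017). Stochastic continuity of random fields
governed by a system of stochastic PDEs. arXiv preprint.

\bibitem[Giusti and Miranda(1968)]{GM}
Giusti, E. and Miranda, M. (1968). Un esempio di soluzioni discontinue per un
problema di minimo relativo ad un integrale regolare del calcolo delle
variazioni. \emph{Boll. Un. Mat. Ital. (4)} \textbf{1} 219--226.

\bibitem[Hocquet(2019)]{Hocquet}
Hocquet, A. (2019). Finite-time singularity of the stochastic harmonic map
flow. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{55} 1011--1041.

\bibitem[Kaplan(1963)]{Kaplan}
Kaplan, S. (1963). On the growth of solutions of quasi-linear parabolic
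equations. \emph{Comm. Pure Appl. Math.} \textbf{16} 305--330.

\bibitem[Kim and Lee(2013a)]{KLa}
Kim, K.-H. and Lee, K. (2013a). A $W^n_2$-theory of stochastic parabolic
partial differential systems on $C^1$-domains. \emph{Potential Anal.}
\textbf{38} 951--984.

\bibitem[Kim and Lee(2013b)]{KLb}
Kim, K.-H. and Lee, K. (2013b). A note on $W^\gamma_p$-theory of linear
stochastic parabolic partial differential systems. \emph{Stochastic Process.
Appl.} \textbf{123} 76--90.

\bibitem[Kirszbraun(1934)]{Kirszbraun}
Kirszbraun, M. D. (1934). \"Uber die zusammenziehende und Lipschitzsche
Transformationen. \emph{Fund. Math.} \textbf{22} 77--108.

\bibitem[Krylov(2003)]{Krylov}
Krylov, N. V. (2003). Brownian trajectory is a regular lateral boundary for the
heat equation. \emph{SIAM J. Math. Anal.} \textbf{34} 1167--1182.

\bibitem[Krylov and Rozovskii(1981)]{KR}
Krylov, N. V. and Rozovskii, B. L. (1981). Stochastic evolution equations.
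\emph{J. Soviet Math.} \textbf{16} 1233--1277.

\bibitem[Ladyzhenskaya(1959)]{Lady}
Ladyzhenskaya, O. A. (1959). Solution ``in the large'' of the nonstationary
boundary value problem for the Navier--Stokes system with two space variables.
\emph{Comm. Pure Appl. Math.} \textbf{12} 427--433.

\bibitem[Lions, Perthame and Souganidis(2013)]{LPS}
Lions, P.-L., Perthame, B. and Souganidis, P. E. (2013). Scalar conservation
laws with rough (stochastic) fluxes. \emph{Stoch. Partial Differ. Equ. Anal.
Comput.} \textbf{1} 664--686.

\bibitem[Mikulevicius and Rozovskii(2004)]{MR}
Mikulevicius, R. and Rozovskii, B. L. (2004). Stochastic Navier--Stokes
equations for turbulent flows. \emph{SIAM J. Math. Anal.} \textbf{35}
1250--1310.

\bibitem[Minty(1962)]{Minty}
Minty, G. J. (1962). Monotone (nonlinear) operators in Hilbert space.
\emph{Duke Math. J.} \textbf{29} 341--346.

\bibitem[Mooney(2017)]{Mooney}
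Mooney, C. (2017). Finite time blowup for parabolic systems in two dimensions.
\emph{Arch. Ration. Mech. Anal.} \textbf{223} 1039--1055.

\bibitem[Mueller(2000)]{Mueller}
Mueller, C. (2000). The critical parameter for the heat equation with a noise
term to blow up in finite time. \emph{Ann. Probab.} \textbf{28} 1735--1746.

\bibitem[Ne\v{c}as and \v{S}ver\'ak(1991)]{NS}
Ne\v{c}as, J. and \v{S}ver\'ak, V. (1991). On regularity of solutions of
nonlinear parabolic systems. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}
\textbf{18} 1--11.

\bibitem[Portal and Veraar(2019)]{PV}
Portal, P. and Veraar, M. (2019). Stochastic maximal regularity for rough
time-dependent problems. \emph{Stoch. Partial Differ. Equ. Anal. Comput.}
\textbf{7} 541--597.

\bibitem[Star\'a and John(1995)]{SJ}
Star\'a, J. and John, O. (1995). Some (new) counterexamples of parabolic
systems. \emph{Comment. Math. Univ. Carolin.} \textbf{36} 503--510.

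\bibitem[\v{S}ver\'ak and Yan(2002)]{SY}
\v{S}ver\'ak, V. and Yan, X. (2002). Non-Lipschitz minimizers of smooth
uniformly convex functionals. \emph{Proc. Natl. Acad. Sci. USA} \textbf{99}
15269--15276.

\end{thebibliography}

\end{document}
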